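# Stable independence by splitting and cancelling squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieberman, Rosický and Vasey showed that their categorical axioms for stable independence axiomatize forking. Their result has two halves: accessibility is equivalent to local character together with the witness property, and the independence relation is canonical. We give short, complete proofs of both halves, based on one elementary lemma about splitting a square. The proofs use no Galois types, monster models or forking calculus for sets. We also show that one witness property is redundant, that chain bounds cannot be omitted from canonicity, and that one auxiliary clause of the characterization needs a correction for non-symmetric relations.

## 1. Statements and previous work

### Definitions

The definitions are those of [LRV1]. A *square* in a category $\mathcal K$ is a commutative diagram

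$$\begin{array}{ccc}A&\to&P\\ \uparrow&&\uparrow\\ M&\to&B.\end{array}$$

It is an *amalgam* of the span $A\leftarrow M\to B$. To *enlarge* it is to compose with a morphism $P\to P'$. *Equivalence* of amalgams is the equivalence relation generated by enlargement.

An *independence relation* $\downarrow$ is a class of squares closed under equivalence. For a square in this class we write $A\downarrow_M B$ (in $P$). The relation

- has *existence* if every span has an independent amalgam;
- has *uniqueness* if any two independent amalgams of a span are equivalent;
- is *transitive* if it is closed under horizontal and vertical pasting;
- is *right monotone* if $A\downarrow_M C$ implies $A\downarrow_M B$ for every factorization $M\to B\to C$.

The *dual* relation exchanges $A$ and $B$, and exchanges "right" properties with "left" ones. A relation is *symmetric* if it equals its dual.

**Throughout, $\downarrow$ is transitive and has existence and uniqueness.** Symmetry is not assumed.

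The displayed square is a morphism from $M\to A$ to $B\to P$ in the arrow category $\mathcal K^2$. The independent squares form a subcategory $\mathcal K_{\rm NF}$ with the same objects (see §2). The relation is *accessible* if this category is accessible both for $\downarrow$ and for its dual. It is *stable* if it is also symmetric. The category $\mathcal K$ has *chain bounds* if every nonempty ordinal-indexed chain has a cocone.

For regular $\mu$, a *$\mu$-AEC* is an isomorphism-invariant class of structures in a $(<\mu)$-ary vocabulary $\tau$, with an invariant partial order $\le$ refining substructure, that satisfies three axioms.

- *Coherence:* if $A,B\le N$ and $A\subseteq B$, then $A\le B$.
- *Unions:* the union of a $\mu$-directed system is its least upper bound.
- *LST:* for a fixed cardinal $\mathrm{LS}=\mathrm{LS}^{<\mu}\ge|\tau|+\mu$, every $Z\subseteq N$ lies in some $A\le N$ of size at most $|Z|^{<\mu}+\mathrm{LS}$.

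Its morphisms are the isomorphisms onto $\le$-submodels. We use coherence without comment, and rename elements so that embeddings become inclusions.

For $M\le N$ and $X,Y\subseteq N$, write $X\mathrel{\bar\downarrow}_M Y$ if $A\downarrow_M B$ in some $N'\ge N$ for some models $A\supseteq X$ and $B\supseteq Y$. The two model-theoretic properties are as follows.

- *Right local character.* For every cardinal $\alpha$ there is $\beta$ such that, if $B\le N$ and $X\subseteq N$ has size at most $\alpha$, then $X\mathrel{\bar\downarrow}_{M}B$ for some $M\le B$ of size at most $\beta$.
- *Left witness property.* There is $\theta$ such that a square of inclusions satisfies $A\downarrow_M B$ whenever $X\mathrel{\bar\downarrow}_M B$ for all $X\subseteq A$ of size less than $\theta$.

A *pair* is $x=(M,A)$ with $M\le A$; its size is $|A|$. Write $x\le y$ for the componentwise order, and $x\unlhd y$ if moreover the resulting square is independent. A pair $(M_0,A_0)\le(M,A)$ *covers* $Z\subseteq A$ if $Z\subseteq A_0$ and $Z\cap M\subseteq M_0$. The nontrivial $\lambda$-AEC axioms for $\unlhd$ are these.

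- **(Union)** If $(x_i)$ is $\lambda$-directed under $\unlhd$, with union $x$, then all $x_i\unlhd x$. If all $x_i\unlhd y$, then $x\unlhd y$.
- **(LST)** For some $\kappa=\kappa^{<\lambda}\ge|\tau|+\lambda$, every subset $Z$ of a pair $x$ is covered by some $z\unlhd x$ of size at most $|Z|^{<\lambda}+\kappa$.

Since $\unlhd$ need not refine substructure, one must specify what it means for a subpair to contain $Z$. Covering is the meaning that the proof in [LRV1] both establishes and uses.

### The theorems

**Theorem A (canonicity).** *Let $\mathcal K$ have chain bounds. Assume that either*

1. *$\mathcal K$ is a $\mu$-AEC and $\downarrow$ has right local character, or*
2. *$\mathcal K_{\rm NF}$ is accessible.*

*Then $\downarrow$ is contained in every right monotone independence relation $\downarrow'$ with existence. If $\downarrow'$ also has uniqueness, the two are equal.*

By Lemma 1 below, every transitive relation with existence and uniqueness is right monotone. So Theorem A contains the canonicity theorem [LRV1, 9.1] and its categorical form [LRV1, 9.4]. As in [LRV2, A.6], the morphisms in case (2) need not be monomorphisms. Taking $\downarrow'$ to be the dual shows that $\downarrow$ is symmetric.

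**Theorem B (characterization).** *In a $\mu$-AEC the following are equivalent.*

- (a) *$\mathcal K_{\rm NF}$ is accessible.*
- (b) *(Union) and (LST) hold for some regular $\lambda\ge\mu$.*
- (c) *$\downarrow$ has right local character and both witness properties.*
- (d) *$\downarrow$ has right local character and the left witness property.*

Apply this to $\downarrow$ and to its dual. It follows that **$\downarrow$ is accessible if and only if it has local character and the witness property on both sides**. This is the equivalence (1)⇔(3) of [LRV1, 8.14].

Clause (2) of that theorem is our (b); requiring $\lambda\ge\mu$ is harmless, since the axioms pass to larger regular $\lambda$. This clause follows from the other two. It implies them when $\downarrow$ is symmetric, and hence, by Theorem A, whenever $\mathcal K$ has chain bounds. In general the implication is false (Example 2), and one must require (b) for the dual as well.

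### Previous proofs and what is new

Canonicity of first-order forking is due to Lascar in the superstable case and to Harnik and Harrington [HH] in the stable case. Boney, Grossberg, Kolesnikov and Vasey [BGKV] proved it for AECs, using nonsplitting and a strong extension property. The proof in [LRV1] is a sketch adapting theirs. Kamsma [K] treats simple independence, but assumes all directed colimits.

The simplest earlier canonicity proof I know is [LRV2, Appendix A]. It covers case (2) of Theorem A and builds on the accessibility results of [LRV1]. For the characterization I know only the original proof, which is the one cited in [V] and [CP].

The contribution here is the proof. It removes the following ingredients.

| Earlier ingredient | Replacement |
|---|---|
| Uniqueness and transitivity for $\bar\downarrow$, proved in seven claims [LRV1, 8.5] and used in both theorems | Pasting and cancelling squares of models |
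| Comparison of presentability and cardinality [LRV1, 7.1–7.2] | A bound on the sizes of the generators |
| Monster models, nonsplitting and strong extension [LRV1, 9.1; BGKV, §4] | One vertical pasting |
| The local character lemma for $\lambda^+$-chains of arrows [LRV2, A.3] | Factoring one morphism through a colimit |

In the last row, the point is that we never seek a stage of a chain over which independence holds. Any small base that maps into a stage is enough.

Several ideas are retained. The construction in Lemma 1 and the cancellation rule occur in [LRV1, 3.20–3.21]. The chain of independent copies is the classical device used in [BGKV, LRV2]. The closure in Step 1 of §4 adapts that of [LRV1]. Cancellation is used to verify presentability in [KR].

No result about independence is quoted. We use only these standard facts:

- An accessible category is $\lambda$-accessible for arbitrarily large regular $\lambda$, and each of its objects is presentable [AR, 2.14, 1.16].
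- A full coreflective subcategory is closed under existing colimits.
- $(\kappa^{<\lambda})^{<\lambda}=\kappa^{<\lambda}$ for regular $\lambda$.

By *generators* of a $\lambda$-accessible category we mean a set of $\lambda$-presentable objects of which every object is a $\lambda$-directed colimit.

## 2. Splitting and cancelling

By existence, two enlargements of a square have a common enlargement. Hence equivalent amalgams have a common enlargement.

If one leg of a span is invertible, all its amalgams are enlargements of a single one. By existence they are all independent. Thus $\mathcal K_{\rm NF}$ is a subcategory containing all isomorphisms of $\mathcal K^2$. In particular, $\downarrow$ is invariant under isomorphism.

**Lemma 1 (splitting).** *Suppose $A\downarrow_M C$ in $P$, and factor $M\to C$ through $B$. After enlarging $P$, the square is a paste of two independent squares*

$$\begin{array}{ccccc}A&\to&A'&\to&P\\ \uparrow&&\uparrow&&\uparrow\\ M&\to&B&\to&C.\end{array}$$

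*Proof.* Choose an independent amalgam $A'$ of $A$ and $B$ over $M$, and then one of $A'$ and $C$ over $B$. Their paste is independent. By uniqueness it has a common enlargement with the given square. ∎

The left square shows that $\downarrow$ is right monotone. Dually, it is left monotone. Since enlargement does not affect independence, right monotonicity can be restated as follows.

**Cancellation.** *If a composite $t\circ s$ in $\mathcal K^2$ is independent, so is $s$. For pairs: if $x\le y\le z$ and $x\unlhd z$, then $x\unlhd y$.*

In a $\mu$-AEC, $\unlhd$ is therefore a coherent, invariant partial order. The right square of Lemma 1 gives a second rule.

**Base enlargement.** *If $M_0\le M_1\le B\le N$ and $X\mathrel{\bar\downarrow}_{M_0}B$, then $A'\downarrow_{M_1}B$ for some $A'\supseteq X$ in an extension of $N$. In particular, $X\mathrel{\bar\downarrow}_{M_1}B$.*

Indeed, take a square witnessing the hypothesis, shrink its right-hand model to $B$ by monotonicity, and split at $M_1$.

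**Lemma 2.** *If a diagram in $\mathcal K_{\rm NF}$ has colimits in both $\mathcal K_{\rm NF}$ and $\mathcal K^2$, then they agree.*

*Proof.* Let $c_i:x_i\to c$ and $d_i:x_i\to d$ be the respective colimits. There is $t:d\to c$ with $td_i=c_i$. By cancellation the $d_i$ are independent, so there is an independent $s:c\to d$ with $sc_i=d_i$. Then $st=\mathrm{id}_d$. By cancellation $t$ is independent, so the universal property of $c$ gives $ts=\mathrm{id}_c$. ∎

## 3. Proof of Theorem A

Either hypothesis is used only through the following factorization.

**Lemma 3.** *Assume (1) or (2), and fix $M\to A$. There is a regular $\lambda$ such that $\mathcal K$ has $\lambda$-directed colimits, $M$ is $\lambda$-presentable, and every square with left side $M\to A$ factors, after enlargement, as*

$$\begin{array}{ccccc}A&\to&A_0&\to&P\\ \uparrow&&\uparrow&&\uparrow\\ M&\to&M_0&\to&N\end{array}$$

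*with $M_0$ $\lambda$-presentable and $A_0\downarrow_{M_0}N$.*

*Proof.* (1) Let $\beta$ be the local character bound for $|A|$, and put $\lambda=((\beta+|A|)^{<\mu}+\mathrm{LS})^+$. Since $\lambda$-directed colimits are unions, models of size less than $\lambda$ are $\lambda$-presentable. Choose $M_0\le N$ of size less than $\lambda$ containing $M$ and a base supplied by local character for $A$. Base enlargement gives $A_0$.

(2) Every square with left side $\mathrm{id}_X$ is independent. So $X\mapsto\mathrm{id}_X$ embeds $\mathcal K$ as a full coreflective subcategory of $\mathcal K_{\rm NF}$, with the domain functor as right adjoint. Hence $\mathcal K$ inherits sufficiently directed colimits, and all its objects are presentable.

Choose $\nu$ such that $\mathcal K_{\rm NF}$ is $\nu$-accessible and $M,A$ are $\nu$-presentable. Choose a regular $\lambda\ge\nu$ such that the domains of the generators are $\lambda$-presentable. The arrow $N\to P$ is a $\nu$-directed colimit of generators in $\mathcal K_{\rm NF}$, and by Lemma 2 this colimit is computed componentwise. As $M$ and $A$ are $\nu$-presentable, the given square factors through one of its terms. ∎

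*Proof of Theorem A.* Fix a span $A\leftarrow M\to B$ and take $\lambda$ from Lemma 3. Build a chain $(N_i)_{i<\lambda}$ with $N_0=M$. Let $N_{i+1}$ be an amalgam in which $N_i\downarrow_M B$, and use chain bounds at limits. Let $N$ be the colimit of the chain.

Choose an amalgam $A\downarrow'_M N$ and factor it as in Lemma 3. Since $M_0$ and $M$ are $\lambda$-presentable, $M_0\to N$ factors through some $N_i$, compatibly with the maps from $M$. Use the copy of $B$ added in $N_{i+1}$ to form

$$\begin{array}{ccc}A_0&\to&P\\ \uparrow&&\uparrow\\ M_0&\to&N\\ \uparrow&&\uparrow\\ M&\to&B.\end{array}$$

The upper square is independent by Lemma 3. The lower one is independent by left monotonicity, since $N_i\downarrow_M B$. Pasting gives $A_0\downarrow_M B$, and hence $A\downarrow_M B$. The same square satisfies $A\downarrow'_M B$, by right monotonicity of $\downarrow'$.

So every span has an amalgam belonging to both relations. Uniqueness for $\downarrow$ gives ${\downarrow}\subseteq{\downarrow'}$. Uniqueness for $\downarrow'$ gives the reverse inclusion. ∎

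## 4. Proof of Theorem B

The implication (c)⇒(d) is trivial. Once a cardinal $\kappa$ is fixed, *small* means of size at most $\kappa$, and

$$S(x)=\{z : z\unlhd x,\ z\text{ small}\}.$$

### (a)⇒(b)

Choose $\lambda\ge\mu$ such that $\mathcal K_{\rm NF}$ is $\lambda$-accessible. In $\mathcal K^2$, $\lambda$-directed colimits are unions, so Lemma 2 gives (Union).

Let $\kappa=\kappa^{<\lambda}\ge|\tau|+\lambda$ bound the sizes of the generators. Every pair $x$ is then the union of a $\lambda$-directed $\unlhd$-system $(x_i)_{i\in I}$ of small pairs. Given $Z$, choose for each of its points an index $i$ such that $x_i$ covers that point. Close these indices under chosen upper bounds for subsets of size less than $\lambda$. This gives a $\lambda$-directed $J\subseteq I$ of size at most $|Z|^{<\lambda}+\kappa$. By (Union), $\bigcup_{i\in J}x_i\unlhd x$, and this pair witnesses (LST).

### (b)⇒(a) and (c)

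Take $\kappa$ from (LST). Any family of at most $\kappa$ members of $S(x)$ has a $\le$-upper bound in $S(x)$, which is a $\unlhd$-upper bound by cancellation. So $S(x)$ is $\kappa^+$-directed under $\unlhd$, and its union is $x$.

By (Union), $\mathcal K_{\rm NF}$ has $\kappa^+$-directed colimits, given by unions. A morphism from a small pair into such a union lands in one term, and the resulting factorization is independent by cancellation. Thus small pairs are $\kappa^+$-presentable. Up to isomorphism they form a set, which proves (a).

Right local character is immediate from (LST). We prove both witness properties at once. Let $x=(M,A)\le y=(B,N)$, and assume only that

$$X\mathrel{\bar\downarrow}_M Y\quad\text{for all small }X\subseteq A\text{ and }Y\subseteq B.$$

Let $z=(M_0,A_0)\in S(x)$. By (LST), choose $w=(B_0,N_0)\in S(y)$ with $z\le w$. The assumption gives $(M,A')\unlhd(B',N')$ with $A_0\subseteq A'$, $B_0\subseteq B'$ and $N\le N'$.

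We have $A_0\downarrow_{M_0}M$ in $A$, hence in $N'$, hence in $A'$. Therefore

$$z\unlhd(M,A')\unlhd(B',N').$$

Since $z\le w\le(B',N')$, cancellation gives $z\unlhd w$, and so $z\unlhd y$. This holds for every $z\in S(x)$, so (Union) gives $x\unlhd y$. This proves (c).

### (d)⇒(b)

Take a regular $\theta\ge\mu$ for which the left witness property holds. Take $\kappa=\kappa^{<\theta}\ge\mathrm{LS}+\theta$ at least as large as the local character bound for $\theta$. We prove (b) with $\lambda=\kappa^+$.

**Step 1.** *Every $Z\subseteq A$ is covered by some $z\unlhd(M,A)$ of size at most $\chi=(|Z|+\kappa)^{<\theta}$.*

For each $X\subseteq A$ with $|X|<\theta$, choose a small $M_X\le M$ with $X\mathrel{\bar\downarrow}_{M_X}M$. Since $\chi^{<\theta}=\chi$, we can recursively choose models $M_i\le M$ and $A_i\le A$ of size at most $\chi$, for $i<\theta$, such that:

- $M_i$ contains $Z\cap M$, every earlier $M_j$, and every $M_X$ with $X$ contained in an earlier $A_j$;
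- $A_i$ contains $Z$, $M_i$ and every earlier $A_j$.

Let $z=(M^*,A^*)$ be the union. If $X\subseteq A^*$ and $|X|<\theta$, then $M_X\le M^*$ by regularity of $\theta$. Base enlargement gives $X\mathrel{\bar\downarrow}_{M^*}M$. By the witness property, $z\unlhd(M,A)$.

This proves (LST), with the cardinal $2^\kappa$. It also shows that every small subset of a pair $x$ is covered by a member of $S(x)$.

**Step 2.** *If $x\le y$ and $S(x)\subseteq S(y)$, then $x\unlhd y$.*

Write $x=(M,A)$ and $y=(B,N)$. Any $X\subseteq A$ of size less than $\theta$ is covered by some $(M_0,A_0)\in S(x)\subseteq S(y)$. Then $A_0\downarrow_{M_0}B$, so $X\mathrel{\bar\downarrow}_M B$ by base enlargement. Now apply the witness property.

**Step 3.** *If $(x_i)$ is $\kappa^+$-directed under $\unlhd$, with union $x$, then $S(x)=\bigcup_iS(x_i)$.*

If $z\in S(x)$, then $z\le x_i\le x$ for some $i$, and cancellation gives $z\in S(x_i)$.

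Conversely, let $z\in S(x_i)$. Choose $w\in S(x)$ with $z\le w$, and then $j\ge i$ with $w\le x_j$. Since $z\unlhd x_j$, cancellation gives $z\unlhd w$. Hence $z\unlhd x$.

Finally, (Union) follows from Steps 2 and 3. We have $S(x_i)\subseteq S(x)$, so $x_i\unlhd x$. If all $x_i\unlhd y$, then $x\le y$ and $S(x)=\bigcup_iS(x_i)\subseteq S(y)$, so $x\unlhd y$. ∎

## 5. Two examples

These examples are not used in the proofs. They show the limits of the statements.

**Example 1: chain bounds cannot be omitted.** Fix an infinite regular $\kappa$, and consider graphs of size less than $\kappa$, ordered by induced subgraph. Every $\kappa^+$-directed system has a largest member, so this is a $\kappa^+$-AEC.

Take the two familiar relations of [LRV1, 3.31(6)]. Both require $A\cap B=M$. One requires no edges between $A\setminus M$ and $B\setminus M$, and the other requires all such edges. Both are symmetric and transitive, with existence and uniqueness. Local character and the witness property hold trivially, with $\beta=\theta=\kappa$. By Theorem B, both relations are stable.

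Thus canonicity can fail even when all chains of length less than $\kappa$ have bounds. This answers the part of [LRV1, Question 9.5] about omitting chain bounds.

**Example 2: the two sides of Theorem B differ.** In the $\aleph_1$-AEC of well-orders with the suborder relation, define $A\downarrow_M B$ to mean:

$$\text{whenever }a\in A,\ b\in B\text{ and }a\le b,\text{ there is }m\in M\text{ with }a\le m\le b.$$

Interpolating twice proves transitivity in either direction. The condition says that $A\cap B=M$ and that, within each cut of $M$, the new points of $B$ precede those of $A$. This prescribes a linear order on $A\sqcup_M B$. It is a well-order, being a union of two well-ordered subsets, which gives existence. Amalgamating over this order gives uniqueness. Both witness properties hold because the condition concerns one point on each side.

For right local character, let $B\le N$ and $X\subseteq N$. Let $M$ consist of the elements $\min\{b\in B:b\ge x\}$, for those $x\in X$ for which the set is nonempty. Then $|M|\le|X|$ and $(X\cup M)\downarrow_M B$. So (a)–(d) hold.

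Left local character fails. Let $\delta$ be any infinite regular cardinal, and take $B=\delta$ and $N=\delta+1$. If $M\le B$ and $B\mathrel{\bar\downarrow}_M\{\delta\}$, then $M$ is cofinal in $\delta$, so $|M|=\delta$. Hence clause (2) of [LRV1, 8.14] holds here, while the two-sided clauses (1) and (3) fail. Stable relations, being symmetric, are unaffected.

## References

- [AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
- [BGKV] W. Boney, R. Grossberg, A. Kolesnikov and S. Vasey, *Canonical forking in AECs*, arXiv:1404.1494.
- [CP] R. Carnevale and G. Paolini, *μ-abstract elementary classes of modules*, arXiv:2607.12160.
- [HH] V. Harnik and L. Harrington, *Fundamentals of forking*, Ann. Pure Appl. Logic 26 (1984), 245–286.
- [K] M. Kamsma, *The Kim–Pillay theorem for abstract elementary categories*, arXiv:2003.00319.
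- [KR] M. Kamsma and J. Rosický, *Unstable independence from the categorical point of view*, arXiv:2310.15804.
- [LRV1] M. Lieberman, J. Rosický and S. Vasey, *Forking independence from the categorical point of view*, arXiv:1801.09001.
- [LRV2] M. Lieberman, J. Rosický and S. Vasey, *Cellular categories and stable independence*, arXiv:1904.05691.
- [V] S. Vasey, *Accessible categories, set theory, and model theory: an invitation*, arXiv:1904.11307.
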